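\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\db}[1]{[\![#1]\!]}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Cn}{\mathrm{C}}
\newcommand{\Zn}{\mathrm{Z}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\soc}{soc}

\title{Refinements of Brauer's first main theorem for profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

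\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a block of a profinite group $G$ with defect group $D$, and let $b$ be its Brauer correspondent in $\Nm_G(D)$. Suppose that $D$ has no non-trivial finite normal subgroup; it need not be abelian or finitely generated. We find a profinite group $L$ with $p$-Sylow subgroup $D$ such that $B$ and $b$ are matrix algebras over twisted completed group algebras of $L$ and of $\Nm_L(D)$, twisted by the same cocycle. We deduce the Alperin--McKay conjecture for $B$ at every prime, and a Morita equivalence between $B$ and $b$ when $D$ is nilpotent or $\Nm_G(D)$ controls fusion. For arbitrary $D$, we prove the Alperin--McKay conjecture when $p=2$ or $D$ has infinite abelianization, and reduce the remaining cases to finite groups. We also show that Brou\'e's abelian defect group conjecture, stated for perfect complexes, is false for profinite groups.
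\end{abstract}

\section{Introduction}

Let $B$ be a $p$-block of a finite group $G$, with defect group $D$. Brauer's first main theorem attaches to $B$ a block $b$ of $\Nm_G(D)$, and two well-known conjectures predict what these blocks have in common. The Alperin--McKay conjecture says that they have the same number of irreducible characters of height zero. Brou\'e's conjecture says that they are derived equivalent if $D$ is abelian. The first is a theorem of Ruhstorfer \cite{Ruh} when $p=2$, and both are open in general.

Franquiz Flores and MacQuarrie \cite{FM} defined defect groups for blocks of profinite groups and proved that Brauer's bijection $B\leftrightarrow b$ exists in that generality. MacQuarrie and Symonds \cite{MS} have since established the extended Brauer correspondence, which parametrizes the blocks of a profinite group by blocks of finite rank of certain subquotients. The algebra $B$ itself has been described when $D$ is procyclic \cite{FM2}, when $D$ is infinite dihedral, and when $B$ is nilpotent with $D$ finitely generated \cite{EFM}. Most recently, Eisele and MacQuarrie \cite{EM} proved that a block with defect group $\Z_p^n$ is Morita equivalent to a twisted completed group algebra of $\Z_p^n\rtimes E$, with $E$ a finite $p'$-group.

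Our main theorem refines the bijection of \cite{FM} to a comparison of the two algebras, for a class of defect groups that includes every torsion-free pro-$p$ group. Let $k$ be an algebraically closed field of characteristic $p$, and let $\cO$ be either $k$ or a complete discrete valuation ring of characteristic $0$ with residue field $k$. We write $\Irr_0(B)$ for the set of continuous irreducible characters in $B$ of height zero.

\begin{teo}\label{main}
Let $G$ be a profinite group, $B$ a block of $\cO\db{G}$ with defect group $D$, and $b$ its Brauer correspondent in $\Nm_G(D)$. Suppose that $D$ has no non-trivial finite normal subgroup.
\begin{enumerate}
\item There are a profinite group $L$ with $p$-Sylow subgroup $D$, a $2$-cocycle $\alpha$ of a finite quotient of $L$ with values in $k^\times$, and positive integers $n,m$ such that
\[
B\cong\Mat_n\big(\cO_\alpha\db{L}\big)\qquad\text{and}\qquad b\cong\Mat_m\big(\cO_\alpha\db{\Nm_L(D)}\big).
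\]
\item If $D$ is nilpotent, or if $\Nm_G(D)$ controls $G$-fusion in $D$, then $D$ is normal in $L$, so that $B$ and $b$ are Morita equivalent. In particular, Brou\'e's conjecture holds for every torsion-free abelian defect group.
\item There is a bijection $\Irr_0(B)\to\Irr_0(b)$ compatible with the finite quotients of $G$ (Definition \ref{def:compatible}). In particular, the Alperin--McKay conjecture holds for $B$.
\end{enumerate}
\end{teo}

Proposition \ref{prop:normal} gives a local condition that is necessary and sufficient for $D$ to be normal in $L$. Without some such condition $B$ and $b$ need not be Morita equivalent (Remark \ref{rem:SL2}).

It is natural to ask whether the two conjectures hold with no restriction on finite normal subgroups. They behave differently.

\begin{teo}\label{second}
\begin{enumerate}
\item Let $B$ be any block of a profinite group, with defect group $D$ and Brauer correspondent $b$. Then $\Irr_0(B)$ and $\Irr_0(b)$ have the same cardinality in each of the following cases: $p=2$; the abelianization of $D$ is infinite; the Alperin--McKay conjecture holds for finite groups at the prime $p$.
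\item For every prime $p$ there is a block of a profinite group, with elementary abelian defect group, whose category of perfect complexes is not equivalent to that of its Brauer correspondent.
\end{enumerate}
\end{teo}

The Alperin--McKay conjecture for profinite groups thus remains open only when $p$ is odd and $D$ has both a finite abelianization and a non-trivial finite normal subgroup. We do not settle this case, which is equivalent to the conjecture for finite groups. Remark \ref{rem:scope} explains which notions of derived equivalence our counterexample excludes.

The result closest to Theorem \ref{main} is that of \cite{EM}, where it is suggested that other torsion-free defect groups might be accessible. The proof given there passes to a virtually pro-$p$ group, which is possible only for blocks with finitely many simple modules. For compact $p$-adic analytic groups, Woods \cite{Woods} obtained a related description of the quotients of the completed group algebra by its minimal primes, as matrix rings over twisted algebras. Our main tool is Proposition \ref{prop:F}, which needs no finiteness hypothesis. It produces a finite normal subgroup that supports all the block idempotents, after which the classical reductions of Fong and Reynolds and a theorem of Dade and Puig can be applied. The classification of finite simple groups enters only in Section \ref{sec:characters}, through \cite{Ruh} and the proof of the McKay conjecture by Cabanes and Sp\"ath \cite{CS}.

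We refer to \cite{RZ} for profinite groups, to \cite{FM} for their blocks, and to \cite{Nav,The} for blocks of finite groups.

\section{Preliminaries}

\subsection{Blocks and the Brauer homomorphism}

Subgroups of profinite groups are closed. Sylow's theorems, the Frattini argument and the Schur--Zassenhaus theorem are used in their profinite form \cite[\S2.3]{RZ}. We regard $k^\times$ as a subgroup of $\cO^\times$ in the canonical way, so that $\cO^\times=k^\times\times(1+J(\cO))$. For $N\trianglelefteq G$, the natural map $\cO\db{G}\to\cO\db{G/N}$ is denoted $\varphi_N$. Central idempotents of $k\db{G}$ lift uniquely to central idempotents of $\cO\db{G}$, and we use the same letter for both. Defect groups do not depend on the choice of $\cO$ \cite[\S2]{EM}.

Let $Q$ be a pro-$p$ subgroup of $G$. The fixed point algebra $k\db{G}^Q$ is the direct sum of $k\db{\Cn_G(Q)}$ and the closed ideal spanned by the traces $\Tr_R^Q(a)$ from proper open subgroups $R$ of $Q$ \cite[Lemma 6.1]{FM}. The Brauer homomorphism $\Br_Q$ is the projection onto the first summand.

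\begin{teo}[\cite{FM}]\label{teo:FM}
Let $B$ be a block of $G$ with block idempotent $e$.
\begin{enumerate}
\item The defect groups of $B$ are the pro-$p$ subgroups $Q$ maximal subject to $\Br_Q(e)\neq0$. They are conjugate, and each is open in any $p$-Sylow subgroup containing it.
\item If $D$ is a defect group, then $e\in\Tr_{DN}^G(k\db{G}^{DN})$ for every open normal subgroup $N$.
\item $\Br_D(e)$ is the idempotent of a block of $\Nm_G(D)$ with defect group $D$, the Brauer correspondent of $B$.
\end{enumerate}
\end{teo}

Parts 1 and 2 are \cite[Propositions 5.7 and 5.8, Theorem 5.18]{FM}. Part 3 is contained in the proof of \cite[Theorem 6.7]{FM}, which shows that exactly one block idempotent of $\Nm_G(D)$ appears in $\Br_D(e)$.

\begin{lem}\label{lem:Br}
For $N\trianglelefteq G$ we have $\varphi_N\Br_Q=\Br_{QN/N}\varphi_N$ on $k\db{G}^Q$. If $V$ is a subgroup of a defect group of $B$, then $\Br_V(e)\neq0$.
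\end{lem}

\begin{proof}
The two maps agree on $k\db{\Cn_G(Q)}$. For a proper open subgroup $R$ of $Q$,
\[
\varphi_N\Tr_R^Q(a)=|Q\cap RN:R|\cdot\Tr_{RN/N}^{QN/N}\varphi_N(a).
\]
Either the index is divisible by $p$ or $RN\neq QN$, so both maps kill $\Tr_R^Q(a)$. The second claim now follows from the corresponding fact in a finite quotient in which $\Br_D(e)$ has non-zero image.
\end{proof}

From now on, $B$ is a block of $G$ with idempotent $e$ and defect group $D$. We put $H=\Nm_G(D)$ and write $b=\cO\db{H}f$ for the Brauer correspondent.

\subsection{Small normal subgroups}

\begin{defi}
An open normal subgroup $N$ of $G$ is \emph{small} if $\varphi_N(e)\neq0$ and $D\cap N$ is a $p$-Sylow subgroup of $N$.
\end{defi}

Small subgroups exist because $D$ is open in a $p$-Sylow subgroup of $G$. An open normal subgroup of $G$ contained in a small subgroup is small. If $N$ is small, then $D$ is a $p$-Sylow subgroup of $DN$, and so $\Nm_G(DN)=HN$. The next reduction is of the same kind as those in \cite[\S2.2]{EFM} and \cite[\S3]{EM}; we need to follow $b$ through it.

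\begin{lem}\label{lem:reduce}
Let $N$ be small, put $K=O_{p'}(N)$, and use bars for images modulo $K$. Then $\varphi_K$ maps $B$ isomorphically onto a block of $\overline G$ with defect group $\overline D\cong D$, and maps $b$ isomorphically onto its Brauer correspondent. For every pro-$p$ subgroup $Q$ of $G$, it induces an isomorphism
\[
k\db{\Cn_G(Q)}\Br_Q(e)\cong k\db{\Cn_{\overline G}(\overline Q)}\Br_{\overline Q}(\overline e).
\]
\end{lem}

\begin{proof}
For a pro-$p'$ group $A$, let $e_A\in\cO\db{A}$ be the idempotent of the trivial module. The map $\varphi_K$ restricts to an isomorphism $\cO\db{G}e_K\to\cO\db{\overline G}$. Since $\varphi_K(e)\neq0$, we have $ee_K=e$, so $B$ maps isomorphically onto a block.

By the Frattini argument, $\Nm_{\overline G}(\overline Q)=\Nm_G(Q)/\Cn_K(Q)$ and $\Cn_{\overline G}(\overline Q)=\Cn_G(Q)/\Cn_K(Q)$. If $x\in\Cn_K(Q)$ then $xe=e$, whence $x\Br_Q(e)=\Br_Q(e)$. Thus $\Br_Q(e)e_{\Cn_K(Q)}=\Br_Q(e)$, and Lemma \ref{lem:Br} gives the displayed isomorphism. Every pro-$p$ subgroup of $\overline G$ containing $\overline D$ is of the form $\overline Q$ with $Q\geq D$, so $\overline D$ is a defect group. Taking $Q=D$ gives $fe_{\Cn_K(D)}=f$ and the claim about $b$.
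\end{proof}

\begin{lem}\label{lem:product}
If $M_1,M_2$ are normal subgroups of $G$ contained in a small subgroup, then $M_1M_2\cap H=(M_1\cap H)(M_2\cap H)$.
\end{lem}

\begin{proof}
Let $x\in M_1M_2\cap H$. The surjection $DM_1\to DM_1M_2/M_2$ maps the Sylow normalizer $D(M_1\cap H)$ onto the normalizer of the image of $D$. Hence $x=dy_1y_2$ with $d\in D$, $y_1\in M_1\cap H$ and $y_2\in M_2$. It follows that $y_2\in H$ and $d\in D\cap M_1M_2$. Finally $D\cap M_1M_2=(D\cap M_1)(D\cap M_2)$, because the right-hand side is a $p$-Sylow subgroup of $M_1M_2$.
\end{proof}

\subsection{Clifford classes}

Let $F$ be a normal subgroup of a finite group $X$, and let $c$ be an $X$-stable block idempotent of $\cO F$ of defect zero. Then $S=\cO Fc$ is a matrix algebra over $\cO$. Choose units $s_x\in S$ inducing the action of $x\in X$ on $S$, such that $s_1=c$ and $s_{yx}=ys_x$ for $y\in F$. The rule
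\[
s_{xy}=\alpha(xF,yF)\,s_xs_y
\]
defines a $2$-cocycle of $X/F$. Its class in $H^2(X/F,\cO^\times)$ is the \emph{Clifford class} of $c$.

If $\alpha$ is a cocycle of a finite quotient of a profinite group $L$, we use the same letter for its inflations and restrictions, and put $\cO_\alpha\db{L}=\varprojlim_M\cO_\alpha[L/M]$. The following is the usual Fong--Reynolds reduction.

\begin{lem}\label{lem:Fong}
Let $F$ be a finite normal subgroup of $G$ and $N$ an open normal subgroup with $F\cap N=1$. Let $c$ be a block idempotent of $F$ with $\cO Fc\cong\Mat_d(\cO)$. Let $T$ be its stabilizer in $G$, let $\hat c$ be the sum of its $G$-conjugates, and let $\alpha$ represent its Clifford class in $T/N$. With $n=d\,|G:T|$, there are compatible isomorphisms
\[
\cO[G/M]\hat c\cong\Mat_n\big(\cO_\alpha[T/FM]\big)
\]
for the open normal subgroups $M\leq N$ of $G$. Hence $\cO\db{G}\hat c\cong\Mat_n(\cO_\alpha\db{T/F})$.
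\end{lem}

\begin{proof}
Note that $N$ centralizes $F$. The conjugates of $c$ are orthogonal, so a choice of coset representatives of $T$ gives $\cO[G/M]\hat c\cong\Mat_{|G:T|}(\cO[T/M]c)$. For $t\in T$, the element $u_t=s_{tN}^{-1}\,t$ of $\cO[T/M]c$ centralizes $\cO Fc$ and depends only on $tFM$, and $u_tu_{t'}=\alpha(t,t')u_{tt'}$. These elements form a basis over $\cO Fc$, so $\cO[T/M]c\cong\cO Fc\otimes_\cO\cO_\alpha[T/FM]$. None of the choices depends on $M$.
\end{proof}

Let $Q$ be a finite $p$-group. A \emph{Dade $Q$-algebra} is a matrix algebra $S$ with an action of $Q$ that permutes a basis and fixes one of its elements. The Brauer quotient $S(Q)$ is then a matrix algebra over $k$, and the action is induced by a homomorphism $\sigma:Q\to S^\times$, which is unique when $\cO=k$ \cite[\S28]{The}. We use the fusion splitting theorem of Dade and Puig.

\begin{teo}[\cite{Puig}; see also {\cite[Theorem 4.2]{Fu}}]\label{teo:Dade}
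If $S$ is a Dade $Q$-algebra over $k$, then $\Br_Q:(S^Q)^\times\to S(Q)^\times$ extends to a group homomorphism $\phi:\Nm_{S^\times}(\sigma(Q))\to S(Q)^\times$.
\end{teo}

As $S^Q$ is spanned by its units, it follows that $\Br_Q(sas^{-1})=\phi(s)\Br_Q(a)\phi(s)^{-1}$ for all $a\in S^Q$. The following consequence is well known in the theory of the Dade--Glauberman--Nagao correspondence.

\begin{prop}\label{prop:DGN}
Let $X,F,c$ be as above. Let $Q$ be a $p$-subgroup of $X$ such that $Q\cap F=1$, $QF/F$ is a $p$-Sylow subgroup of $X/F$, and $\Br_Q(c)\neq0$. Then $c^*=\Br_Q(c)$ is a block idempotent of defect zero of $F^*=\Cn_F(Q)$. The Clifford class of $c$ is represented by a cocycle $\alpha$ with values in a finite subgroup of $k^\times$, and the restriction of $\alpha$ to $\Nm_X(Q)/F^*\leq X/F$ represents the Clifford class of $c^*$.
\end{prop}

\begin{proof}
The algebra $S=\cO Fc$ is a direct summand of the permutation $\cO Q$-module $\cO F$, and $S(Q)=kF^*c^*\neq0$. So $S$ is a Dade $Q$-algebra, and $c^*$ has defect zero.

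The choice $s_{yq}=y\sigma(q)$ for $y\in F$, $q\in Q$ shows that the class of $c$ is trivial on $QF/F$. The class of $c^*$ is trivial on $QF^*/F^*$, since $Q$ centralizes $F^*$. These are $p$-Sylow subgroups, so both classes have order prime to $p$. The group $1+J(\cO)$ is uniquely divisible by every prime other than $p$, so both classes come from $k^\times$ and are determined by their reductions. We may therefore assume that $\cO=k$.

For $x\in\Nm_X(Q)$, the uniqueness of $\sigma$ shows that $s_x$ normalizes $\sigma(Q)$. Put $s_x^*=\phi(s_x)$. This unit induces the action of $x$ on $S(Q)$. As $\phi$ fixes scalars and sends $yc$ to $yc^*$ for $y\in F^*$, the $s_x^*$ are an admissible choice for $c^*$, and they give the same cocycle. Finally, $k^\times$ is divisible, so every class is represented by a cocycle with values in a finite subgroup.
\end{proof}

\section{Centralizers and block idempotents}

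\begin{lem}\label{lem:Dicman}
Let $X$ be a profinite group with no non-trivial finite normal subgroup, and let $V$ be an open subgroup. Then $\Cn_X(V)$ is torsion-free, and $V$ has no non-trivial finite normal subgroup.
\end{lem}

\begin{proof}
A counterexample to either claim gives a non-trivial element of finite order with finitely many conjugates in $X$. These conjugates generate a finite normal subgroup by Dicman's lemma \cite[14.5.7]{Rob}.
\end{proof}

\begin{prop}\label{prop:F}
Let $N$ be an open normal subgroup of a profinite group $G$. Suppose that $O_{p'}(N)=1$ and that a $p$-Sylow subgroup $U$ of $N$ has no non-trivial finite normal subgroup. Then $G$ has a finite normal subgroup $F$ such that $F\cap N=1$ and $\Cn_G(V)/F$ is a pro-$p$ group for every open subgroup $V$ of $U$.
\end{prop}

\begin{proof}
Let $M$ run through the open normal subgroups of $G$ contained in $N$, and put
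\[
V_M=U\cap M,\qquad C_M=\Cn_G(V_M),\qquad Y_M=\Nm_G(V_M).
\]
Then $V_M$ is a $p$-Sylow subgroup of $M$, so $G=MY_M$. Also $U\leq Y_M$, and both $C_M$ and $Y_M$ increase as $M$ decreases.

The central subgroup $\Zn(V_M)$ is a $p$-Sylow subgroup of $C_M\cap M$. Hence $C_M\cap M=\Zn(V_M)\times K_M$ for a pro-$p'$ group $K_M$, which is normal in $Y_M$. The image of $\Zn(V_M)$ in $C_M/K_M$ is open and central, and it is torsion-free by Lemma \ref{lem:Dicman}. By Schur's theorem \cite[10.1.4]{Rob}, $C_M/K_M$ has finite derived subgroup, so its elements of finite order form a subgroup $F_M/K_M$. This subgroup meets the image of $\Zn(V_M)$ trivially and is therefore finite. Thus $F_M$ is normal in $Y_M$ and has finite $p$-Sylow subgroups. The quotient $C_M/F_M$ is torsion-free and virtually pro-$p$, hence pro-$p$.

We need two further properties of these groups. First, $F_M\cap N$ is a pro-$p'$ group. Indeed, it is normal in $Y_M\cap N$, which has $p$-Sylow subgroup $U$. So $U\cap F_M$ is a $p$-Sylow subgroup of $F_M\cap N$; being finite and normal in $U$, it is trivial. Second, $F_M\leq F_{M'}$ whenever $M'\leq M$, because the image of $F_M$ in the torsion-free pro-$p$ group $C_{M'}/F_{M'}$ is finite.

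Let $F$ be the closure of the directed union of the $F_M$. Each $Y_M$ normalizes $F_{M'}$ for all $M'\leq M$, and so normalizes $F$. Since $G=MY_M$ for all $M$, the closed subgroup $\Nm_G(F)$ is dense, so $F$ is normal in $G$. As $N$ is open, $F\cap N$ is the closure of the directed union of the pro-$p'$ groups $F_M\cap N$. Therefore $F\cap N\leq O_{p'}(N)=1$. In particular, $F$ is finite and centralizes $N$.

An open subgroup $V$ of $U$ contains some $V_M$. Then $F_M\leq F\leq\Cn_G(V)\leq C_M$, so $\Cn_G(V)/F$ is a pro-$p$ group.
\end{proof}

\begin{prop}\label{prop:support}
In the situation of Proposition \ref{prop:F}, the block idempotents of $G$ are the sums of the $G$-orbits of block idempotents of $F$.
\end{prop}

\begin{proof}
We may work over $k$. By Osima's theorem, central idempotents of a finite group algebra are supported on $p'$-elements \cite[Chapter 3]{Nav}. Applying this in all finite quotients, we find that
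\begin{equation}\label{eq:Osima}
\text{the central idempotents of $k\db{\Cn_G(V)}$ lie in $kF$, for $V$ open in $U$.}
\end{equation}

Let $\hat c$ be an orbit sum, and let $e_1,e_2$ be block idempotents of $G$ with $e_i\hat c=e_i$. We must show that $e_1=e_2$. Fix a $p$-Sylow subgroup of $G$ containing $U$. Each $e_i$ has a defect group open in it, so there is an open normal subgroup $M\leq N$ of $G$ such that $V=U\cap M$ lies in both defect groups. By Lemma \ref{lem:Br} and \eqref{eq:Osima}, $\Br_V(e_i)$ is a non-zero central idempotent of $kF$. It is fixed by $\Nm_G(V)$ and by $N$, hence by $G=N\,\Nm_G(V)$. Since $\Br_V(\hat c)=\hat c$, it lies in $kF\hat c$, and so it equals $\hat c$. Therefore $\Br_V(e_1e_2)=\hat c\neq0$, and $e_1=e_2$.
\end{proof}

\section{The structure of Brauer correspondents}\label{sec:structure}

In this section, $D$ has no non-trivial finite normal subgroup. We first prove a more precise form of Part 1 of Theorem \ref{main}.

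\begin{teo}\label{teo:structure}
There are a profinite group $L$ with $p$-Sylow subgroup $D$, and a cocycle $\alpha$ of a finite quotient of $L$ with values in a finite subgroup of $k^\times$, such that
\[
B\cong\Mat_n\big(\cO_\alpha\db{L}\big),\qquad b\cong\Mat_m\big(\cO_\alpha\db{\Nm_L(D)}\big),
\]
where $n_p=|G:D|_p$ and $m_p=|H:D|_p$. Moreover, $\Cn_L(V)$ is a pro-$p$ group for every open subgroup $V$ of $D$.
\end{teo}

\begin{proof}
By Lemma \ref{lem:reduce}, we may assume that there is a small subgroup $N$ with $O_{p'}(N)=1$. By Lemma \ref{lem:Dicman}, Proposition \ref{prop:F} applies with $U=D\cap N$; let $F$ be the subgroup it provides. Our hypothesis gives $D\cap F=1$. By compactness, there is an open normal subgroup $M\leq N$ of $G$ with $D\cap FM\leq N$, and then $D\cap FM\leq FM\cap N=M$. Replacing $N$ by $M$, we may assume that
\begin{equation}\label{eq:disjoint}
D\cap FN=D\cap N,\qquad\text{and hence}\qquad DF\cap N=D\cap N.
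\end{equation}

By Proposition \ref{prop:support}, $e$ is the sum of a $G$-orbit of block idempotents of $F$. As $\Br_D(e)\neq0$, some member $c$ of the orbit is fixed by $D$ and has $\Br_D(c)\neq0$. Its stabilizer $T$ contains $DFN$. Put
\[
L=T/F,\qquad X=T/N.
\]
We use bars for images in $X$, identify $F$ with its image in $X$, and identify $D$ and $N$ with their images in $L$.

We claim that $c$ has defect zero and that $\overline DF/F$ is a $p$-Sylow subgroup of $X/F$. Let $R/F$ be a $p$-Sylow subgroup of $X/F$ containing $\overline DF/F$. Then $c$ is a block idempotent of $R$, and as such it has a defect group $\overline Q\geq\overline D$. Moreover $\overline QF=R$, and $\overline Q\cap F$ is a defect group of $c$ as a block of $F$ \cite[Corollary 9.6 and Theorem 9.17]{Nav}. Let $Q\geq D$ be a $p$-Sylow subgroup of the preimage of $\overline Q$ in $T$. Since $N$ centralizes $F$,
\[
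\Br_Q(e)\Br_Q(c)=\Br_Q(c)=\Br_{\overline Q}(c)\neq0.
\]
The maximality of $D$ gives $Q=D$, so $\overline Q=\overline D$. Since $\overline D\cap F=1$ by \eqref{eq:disjoint}, the claim follows. As $N$ is small, it also follows that $D$ is a $p$-Sylow subgroup of $L$.

Next we show that $\Nm_L(D)=\Nm_T(D)F/F$. If $t\in T$ normalizes $DF$, then $\overline t$ normalizes $R=F\overline D$ and permutes the defect groups of its block $c$. These are conjugate under $F$. After multiplying $t$ by an element of $F$, we may thus assume that $t$ also normalizes $DN$. Then $t$ normalizes $DF\cap DN$, which is $D$ by \eqref{eq:disjoint}. Writing $F^*=\Cn_F(D)=\Nm_F(D)$, we obtain
\[
\Nm_L(D)\cong\Nm_T(D)/F^*.
\]
The Frattini argument also gives $\Nm_X(\overline D)\cong\Nm_T(D)/(N\cap H)$.

Apply Proposition \ref{prop:DGN} to $X$, $F$, $c$ and $\overline D$. It gives a cocycle $\alpha$ of $X/F=L/N$ and a block idempotent $c^*=\Br_D(c)$ of $F^*$ of defect zero. If $h\in H\setminus T$, then ${}^hc^*=\Br_D({}^hc)$ is orthogonal to $c^*$. So the stabilizer of $c^*$ in $H$ is $\Nm_T(D)$. The sum of the $H$-conjugates of $c^*$ is a non-zero central idempotent of $k\db{H}\Br_D(e)$, so it equals $f$ by Theorem \ref{teo:FM}. Applying Lemma \ref{lem:Fong} to $(G,F,N,c)$ and to $(H,F^*,N\cap H,c^*)$ gives the two isomorphisms. Since $c$ and $c^*$ have defect zero,
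\[
n_p=|G:T|_p\,|F|_p=|G:D|_p,\qquad m_p=|H:\Nm_T(D)|_p\,|F^*|_p=|H:D|_p.
\]

Finally, let $V$ be open in $D\cap N$. Since $F\cap N=1$, we have $\Cn_L(V)=\Cn_T(V)/F$, which is pro-$p$ by Proposition \ref{prop:F}. Every open subgroup of $D$ contains such a $V$.
\end{proof}

\begin{rem}\label{rem:levels}
Keep the notation and reductions of this proof, and let $M\leq N$ be an open normal subgroup of $G$. If $xy\in H$ with $x\in F$ and $y\in M$, then $x$ normalizes $\overline D$, so $x\in F^*$. Thus $H\cap FM=F^*(H\cap M)$. Lemma \ref{lem:Fong} therefore gives
\[
\cO[G/M]e\cong\Mat_n\big(\cO_\alpha[L/M]\big),\qquad
\cO[H/(H\cap M)]f\cong\Mat_m\big(\cO_\alpha[\Nm_{L/M}(DM/M)]\big).
\]
\end{rem}

For a subgroup $V$ of $D$, choose a block idempotent $e_V$ of $k\db{\Cn_G(V)}$ with $e_V\Br_V(e)\neq0$. Let $\Aut_B(V)$ be the stabilizer of $e_V$ in $\Nm_G(V)/\Cn_G(V)$. The next proof shows that, for the subgroups considered there, the choice of $e_V$ matters only up to conjugacy.

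\begin{prop}\label{prop:normal}
The subgroup $D$ is normal in $L$ if and only if $\Aut_B(D\cap M)$ has a normal $p$-Sylow subgroup for all sufficiently small open normal subgroups $M$ of $G$. This is the case if $D$ is nilpotent, or if $\Nm_G(D)$ controls $G$-fusion in $D$.
\end{prop}

\begin{proof}
The reduction in Lemma \ref{lem:reduce} does not change the groups $\Aut_B(D\cap M)$, so we use the notation of the proof of Theorem \ref{teo:structure}. Let $M\leq N$ and $V=D\cap M$. Then $\Br_V(e)=e$, and by \eqref{eq:Osima} the possible $e_V$ are the sums of the $\Cn_G(V)$-orbits of $G$-conjugates of $c$. They are permuted transitively by $\Nm_G(V)$, since $G=N\,\Nm_G(V)$. The one involving $c$ has stabilizer $\Cn_G(V)\Nm_T(V)$. Hence
\[
\Aut_B(V)\cong\Nm_T(V)/\Cn_T(V)\cong\Nm_L(V)/\Cn_L(V).
\]
Now $\Cn_L(V)$ is pro-$p$ and $D$ is a $p$-Sylow subgroup of $\Nm_L(V)$. So $\Aut_B(V)$ has a normal $p$-Sylow subgroup exactly when $D\trianglelefteq\Nm_L(V)$. This certainly holds if $D\trianglelefteq L$. Conversely, if it holds for all sufficiently small $M$, then $\Nm_L(D)$ is dense in $L$, because $L=M\,\Nm_L(V)$. This proves the equivalence.

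If $\Nm_G(D)$ controls fusion, then $\Nm_G(V)=\Cn_G(V)\Nm_G(D)$. The image of $D$ is then normal in $\Nm_G(V)/\Cn_G(V)$, and it is a $p$-Sylow subgroup of $\Aut_B(V)$.

Suppose that $D$ is nilpotent. It is torsion-free, since otherwise its centre would contain a non-trivial element of finite order. Write $\Zn_i$ for the terms of the upper central series. Each $D/\Zn_i(D)$ is torsion-free nilpotent \cite[5.2.19]{Rob}, and in such a group an element commuting with a non-zero power of $x$ commutes with $x$. As $V$ has finite index in $D$, induction gives $\Zn_i(V)=V\cap\Zn_i(D)$. Let $Y$ be the normal subgroup of $\Nm_L(V)$ consisting of the elements that act trivially on every $\Zn_{i+1}(V)/\Zn_i(V)$. Then $D\leq Y$. By coprime action, a pro-$p'$ subgroup of $Y$ centralizes $V$, and so is trivial. Thus $Y$ is pro-$p$, and $D=Y\trianglelefteq\Nm_L(V)$.
\end{proof}

This proves Part 2 of Theorem \ref{main}. The following corollary extends the theorem of \cite{EM} on $\Z_p^n$, and gives a further class of answers to the Donovan problem posed there.

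\begin{cor}
Let $D$ be a torsion-free nilpotent pro-$p$ group. A block with defect group $D$ and its Brauer correspondent are matrix algebras over the same algebra $\cO_\alpha\db{D\rtimes E}$, where $E$ is a pro-$p'$ group acting faithfully on $D$ and $\alpha$ is inflated from a finite quotient of $E$. If $D$ is finitely generated, there are only finitely many Morita equivalence classes of blocks with defect group $D$.
\end{cor}

\begin{proof}
By Schur--Zassenhaus $L=D\rtimes E$, and $E$ acts faithfully because $\Cn_L(D)$ is pro-$p$. As $k^\times$ is uniquely $p$-divisible, the class of $\alpha$ is inflated from a finite quotient of $E$. If $D$ is finitely generated, then $\Aut(D)$ is virtually pro-$p$ \cite[\S4.5]{RZ}. Its pro-$p'$ subgroups $E$ are then finite and fall into finitely many conjugacy classes, and each $H^2(E,k^\times)$ is finite.
\end{proof}

\begin{rem}\label{rem:SL2}
For $p\geq5$, the $p$-Sylow subgroups of $G=\mathrm{SL}_2(\Z_p)$ are torsion-free. Here $F=\{\pm1\}$, and the principal block is $\cO\db{G/F}$ by Proposition \ref{prop:support}. It has $(p+1)/2$ simple modules, while its Brauer correspondent has $(p-1)/2$. So the two are not Morita equivalent.
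\end{rem}

\section{Characters of height zero}\label{sec:characters}

In this section $\cO$ has characteristic $0$, and characters take values in an algebraic closure of its field of fractions. An irreducible character of $G$ means one inflated from a finite quotient. Such a character $\chi$ lies in $B$ if $\chi(e)\neq0$, and has \emph{height zero} if $\chi(1)_p=|G:D|_p$. For an open normal subgroup $M$ of $G$, put
\[
\Irr_0(B)^M=\{\chi\in\Irr_0(B):M\leq\ker\chi\},\qquad
\Irr_0(b)^M=\{\psi\in\Irr_0(b):M\cap H\leq\ker\psi\}.
\]
These sets are finite.

\begin{defi}\label{def:compatible}
A bijection $\Irr_0(B)\to\Irr_0(b)$ is \emph{compatible with the finite quotients of $G$} if it maps $\Irr_0(B)^M$ onto $\Irr_0(b)^M$ for all sufficiently small open normal subgroups $M$.
\end{defi}

\begin{lem}\label{lem:glue}
Let $N$ be small. If $|\Irr_0(B)^M|=|\Irr_0(b)^M|$ for all open normal subgroups $M\leq N$ of $G$, then a compatible bijection exists.
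\end{lem}

\begin{proof}
Define the level of a character to be the largest $M\leq N$ for which it belongs to $\Irr_0(B)^M$ or to $\Irr_0(b)^M$, as appropriate. A largest $M$ exists for characters in $b$ by Lemma \ref{lem:product}. The hypothesis says that $B$ and $b$ have equally many height zero characters whose level contains $M$. By induction on $|N:M|$, they have equally many of level exactly $M$. Choose a bijection at each level.
\end{proof}

\begin{lem}\label{lem:finite}
Let $M$ be small and use bars for images in $G/M$. Let $B_1,\dots,B_r$ be the blocks of $\cO\overline G\,\overline e$ with defect group $\overline D$, and let $b_1,\dots,b_r$ be their Brauer correspondents in $\Nm_{\overline G}(\overline D)=\overline H$. Then
\[
\Irr_0(B)^M=\bigsqcup_i\Irr_0(B_i),\qquad\Irr_0(b)^M=\bigsqcup_i\Irr_0(b_i).
\]
If $M$ is sufficiently small, then $r\geq1$.
\end{lem}

\begin{proof}
We have $|G:D|_p=|\overline G:\overline D|_p$ and $|H:D|_p=|\overline H:\overline D|_p$. By Part 2 of Theorem \ref{teo:FM}, every block of $\cO\overline G\,\overline e$ has a defect group inside $\overline D$. If this defect group is proper in $\overline D$, then the block is killed by $\Br_{\overline D}$, and its characters have $\chi(1)_p>|\overline G:\overline D|_p$. This gives the first equality. By Lemma \ref{lem:Br}, $\overline f=\Br_{\overline D}(\overline e)$, which is thus the sum of the idempotents of the $b_i$. This gives the second equality, and shows that $r\geq1$ once $\overline f\neq0$.
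\end{proof}

Cabanes and Sp\"ath \cite{CS} proved the McKay conjecture: a finite group and the normalizer of one of its $p$-Sylow subgroups have the same number of irreducible characters of degree prime to $p$. We need the following standard consequence.

\begin{lem}\label{lem:McKay}
Let $Y$ be a finite group with $p$-Sylow subgroup $P$, and let $\alpha$ be a cocycle with values in a finite subgroup $Z$ of $k^\times$. Then $\cO_\alpha Y$ and $\cO_\alpha\Nm_Y(P)$ have the same number of irreducible characters of degree prime to $p$.
\end{lem}

\begin{proof}
Let $\hat Y$ be the central extension of $Y$ by the cyclic $p'$-group $Z$ defined by $\alpha$. The preimage $\hat Y_0$ of $\Nm_Y(P)$ is a Sylow normalizer in $\hat Y$. We must compare the characters of $p'$-degree of $\hat Y$ and $\hat Y_0$ over a given faithful character of $Z$. Apply the McKay conjecture to $\hat Y/Z_0$ for every $Z_0\leq Z$. By inclusion--exclusion, $\hat Y$ and $\hat Y_0$ have equally many characters of $p'$-degree that are faithful on $Z$. Galois conjugation preserves degrees and is transitive on the faithful characters of $Z$, and the result follows.
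\end{proof}

\begin{teo}\label{teo:AM}
There is a bijection $\Irr_0(B)\to\Irr_0(b)$ compatible with the finite quotients of $G$ in each of the following cases.
\begin{enumerate}
\item $D$ has no non-trivial finite normal subgroup.
\item The Alperin--McKay conjecture holds at $p$ for the finite quotients of $G$. In particular, this applies to every block of every profinite group when $p=2$.
\end{enumerate}
\end{teo}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:glue}. In Case 2 it follows from Lemma \ref{lem:finite}, the finite conjecture for $p=2$ being the main theorem of \cite{Ruh}.

Consider Case 1. The subgroup $K$ of Lemma \ref{lem:reduce} acts trivially on $B$, and $K\cap H$ acts trivially on $b$. By Lemma \ref{lem:product}, replacing a sufficiently small $M$ by $MK$ changes neither $\Irr_0(B)^M$ nor $\Irr_0(b)^M$. We may therefore factor out $K$ and use Remark \ref{rem:levels}. Since $n_p=|G:D|_p$ and $m_p=|H:D|_p$, the two sets correspond to the irreducible characters of $p'$-degree of $\cO_\alpha[L/M]$ and of $\cO_\alpha[\Nm_{L/M}(DM/M)]$. They have the same size by Lemma \ref{lem:McKay}.
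\end{proof}

This completes the proof of Theorem \ref{main}. The next result completes Part 1 of Theorem \ref{second}.

\begin{teo}
Suppose that the set of linear characters of $D$ has infinite cardinality $\kappa$. Then $|\Irr_0(B)|=|\Irr_0(b)|=\kappa$.
\end{teo}

\begin{proof}
Let $\lambda$ be a linear character of $D$. In Lemma \ref{lem:finite}, choose $M$ such that $D\cap M\leq\ker\lambda$ and $r\geq1$. The block $b_1$ is a non-zero free $\cO\overline D$-module, so some $\psi\in\Irr(b_1)$ lies over $\lambda$. As $\overline D\trianglelefteq\overline H$, the kernel of $\psi$ contains $[\overline D,\overline D]$. Modulo this subgroup, $\psi$ lies in a block whose defect group is the normal abelian subgroup $\overline D/[\overline D,\overline D]$. All characters of such a block have height zero \cite{Rey}, so $\psi(1)_p=|\overline H:\overline D|_p$.

By \cite[Corollary 6.4]{Nav}, the degree of the $B_1$-component of the induced character $\psi^{\overline G}$ has the same $p$-part as $\psi^{\overline G}(1)$, namely $|\overline G:\overline D|_p$. This component therefore has a constituent of height zero, which lies over $\psi$ and hence over $\lambda$. So every $\lambda$ lies under a member of $\Irr_0(b)$ and under a member of $\Irr_0(B)$. Each character lies over only finitely many $\lambda$, so both sets have cardinality at least $\kappa$.

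For the upper bound we adapt an argument from \cite[\S2.2]{EFM}. Since $|\Hom(D,\mathbb F_p)|\leq\kappa$, the pro-$p$ group $D$ has at most $\kappa$ open subgroups \cite[\S2.6]{RZ}. Fix a small subgroup $N$. For each open $V\leq D$, choose an open normal subgroup $N_V\leq N$ of $G$ with $D\cap N_V\leq V$. The intersection $K$ of the $N_V$ meets $D$ trivially, so $K\leq O_{p'}(N)$. By Lemma \ref{lem:reduce}, $B$ and $b$ are blocks of $G/K$ and $HK/K$. Each of these groups has a basis of at most $\kappa$ open normal subgroups, and hence at most $\kappa$ irreducible characters.
\end{proof}

\section{Brou\'e's conjecture for profinite groups}

For a block $A$ of a profinite group, let $\per(A)$ be the homotopy category of bounded complexes whose terms are finite direct sums of indecomposable projective pseudocompact $A$-modules. We call its objects \emph{perfect complexes}. The category $\per(A)$ is a Morita invariant. Two blocks of finite groups are derived equivalent if and only if their categories of perfect complexes are equivalent as triangulated categories \cite{Ric}. We now prove Part 2 of Theorem \ref{second}.

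Put $q=p^2$ and $G_0=\mathrm{PSL}_2(q)$. A $p$-Sylow subgroup $D_0$ of $G_0$ is elementary abelian. Its normalizer is $H_0=D_0\rtimes E_0$, where $E_0$ is a cyclic $p'$-group acting faithfully.

\begin{lem}\label{lem:PSL}
Let $\epsilon_0$ be a primitive idempotent of $kG_0$ corresponding to the trivial module. Then $\dim\epsilon_0kG_0\epsilon_0\geq4$ and $\dim\epsilon_0\Zn(kG_0)\leq3$.
\end{lem}

\begin{proof}
The projective cover of the trivial module has dimension $3q$ (see \cite[Chapter 10]{Hum}). Its ordinary character contains the trivial character once, and every irreducible character of $G_0$ has degree at most $q+1$. Since $3q-1>2(q+1)$, it has at least four constituents, counted with multiplicity. The dimension of $\epsilon_0kG_0\epsilon_0$ is the sum of the squares of the multiplicities, and so is at least $4$.

The ideal $I=\Zn(kG_0)\cap\soc(kG_0)$ is the orthogonal complement of $J(kG_0)+[kG_0,kG_0]$ under the symmetrizing form. Its dimension is thus the number of simple modules. Its codimension in $\Zn(kG_0)$ is therefore the number of $p$-singular classes of $G_0$, which is at most $2$. Finally, $\epsilon_0I$ lies in the one-dimensional space $\epsilon_0\soc(kG_0)\epsilon_0$.
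\end{proof}

\begin{teo}\label{teo:counter}
Let $G=\prod_{i\geq1}G_0$, let $B$ be the principal block of $\cO\db{G}$, and let $b$ be its Brauer correspondent. The defect group of $B$ is elementary abelian, but there is no fully faithful triangle functor $\per(B)\to\per(b)$.
\end{teo}

\begin{proof}
The defect group is the $p$-Sylow subgroup $D=\prod D_0$, and $H=D\rtimes E$ with $E=\prod E_0$. The central idempotents of $k\db{H}$ lie in the local algebra $k\db{\Cn_H(D)}=k\db{D}$ \cite[Lemma 6.4]{FM}, so $b=\cO\db{H}$. Its indecomposable projective modules are the $be_\lambda$, where $e_\lambda\in\cO\db{E}$ is the idempotent of a linear character $\lambda$ of $E$.

Let $P=B\epsilon$ be the projective cover of the trivial module. Suppose that $\Phi$ is a functor as in the statement, and put $X=\Phi(P)$. The finitely many $\lambda$ occurring in $X$ are all trivial on $E'=\prod_{i>s}E_0$, for some $s$. Put $D'=\prod_{i>s}D_0$ and $\Lambda=\cO\db{D'}^{E'}$. Then $\Lambda$ is central in $b$, and $e_{E'}\cO\db{D'\rtimes E'}e_{E'}=\Lambda e_{E'}\cong\Lambda$. For $\lambda,\mu$ trivial on $E'$, regarded also as characters of $E_0^s$, it follows that
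\[
e_\lambda be_\mu\cong e_\lambda\cO[H_0^s]e_\mu\otimes_\cO\Lambda.
\]
Hence $\Hom^\bullet_b(X,X)$ is a bounded complex of finitely generated free $\Lambda$-modules. It is exact in positive degrees, because $\Hom(P,P[j])=0$ for $j>0$. By descending induction, its cycles in each non-negative degree form a direct summand of the term in that degree. Therefore $\End(X)$ is a finitely generated $\Lambda$-module.

An element of $\Lambda$ defines a natural endomorphism of the identity functor of $\per(b)$, and hence, through $\Phi$, one of the identity functor of $\per(B)$. On indecomposable projective modules, any such endomorphism is multiplication by an element of $\Zn(B)$. To see this, write $1_B=\sum_j\epsilon_j$ as a convergent sum of orthogonal primitive idempotents, one of which is $\epsilon$. The endomorphism gives elements $z_j\in\epsilon_jB\epsilon_j$ with $z_ja=az_l$ for all $a\in\epsilon_jB\epsilon_l$, and then $\sum_jz_j$ converges to a central element. We conclude that $\epsilon B\epsilon$ is generated as a $\Zn(B)$-module by a finite number $r$ of elements.

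Now project onto $k[G_0^t]$. The image of $\epsilon$ is conjugate to $\epsilon_0^{\otimes t}$, and $\Zn(B)$ maps into $\Zn(kG_0)^{\otimes t}$. So $(\epsilon_0kG_0\epsilon_0)^{\otimes t}$ is generated by $r$ elements over $(\epsilon_0\Zn(kG_0))^{\otimes t}$. Lemma \ref{lem:PSL} gives $4^t\leq r\cdot3^t$ for every $t$, a contradiction.
\end{proof}

\begin{rem}\label{rem:scope}
The example also fails the two-sided form of Brou\'e's conjecture. Take $\cO=k$, and let $C$ be a bounded complex of $B$-$b$-bimodules that are finitely generated and projective on each side. The simple $b$-modules $S$ are one-dimensional, so the complexes $C\otimes_bS$ have bounded total dimension. The simple $B$-modules have unbounded dimension, since they include the outer tensor powers of a non-trivial simple module in the principal block of $G_0$. Thus the $C\otimes_bS$ do not generate the bounded derived category of finite-dimensional $B$-modules, and $C$ does not induce an equivalence. We do not decide whether the bounded derived categories of all pseudocompact modules over $B$ and $b$ can be equivalent by a functor that does not preserve perfect complexes.
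\end{rem}

\end{document}
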